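\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\sw}{\mathrm{SW}}

\title{Bayesian Sequential Auctions via Price Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When goods are sold one after another, an early bid can change every later
price. Syrgkanis and Tardos (2012) showed that sequential first price auctions
are nevertheless approximately efficient. They bounded the Bayes-Nash price of
anarchy by $\frac{2e}{e-1}\approx 3.16$ for matching markets with independent
types, and by $1+\frac{e}{e-1}\approx 2.58$ for matroid auctions and
single-value matching markets with correlated types. We give a short,
self-contained proof of all three bounds. No deviation refers to an optimal
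allocation, and no player samples the types of her opponents. Each bound comes
from a one-line integral and a comparison of price thresholds with revenue. The
argument also lowers the matroid bound to $\frac{e}{e-1}\approx1.58$, which is
tight, and the single-value bound to $\frac{2}{1-e^{-2}}\approx 2.31$.
\end{abstract}

\section{Introduction}

Independent sellers rarely hold their auctions at the same moment. A buyer meets
them in turn, and what she bids today tells her rivals something about what she
will bid tomorrow. Equilibria of such games can seldom be computed, so their
efficiency has to be deduced from the fact that certain deviations do not pay.

Syrgkanis and Tardos \cite{ST12} carried this out in the Bayesian setting, and
met two difficulties. In a matching market, a player does not know which item
the optimum would give her. Their deviation therefore samples a whole type
profile and aims at the item she receives in the optimum of a hybrid profile.
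The real and sampled types must then be disentangled in the analysis. In a
matroid auction, a player who wins at equilibrium changes the history when she
deviates. They therefore analyze the deviation only for losers, and charge the
winners separately.

Both steps can be dropped. A player need not guess her optimal item, because the
equilibrium condition holds for \emph{every} item. It gives one inequality per
player and item, and the optimum is needed only to decide which of these to add
up. Winners need no separate charge in the matroid auction, because a deviation
is invisible \emph{until the player first wins}, and by then she has seen all
the prices that the proof uses.

\subsection{Our Results}

We prove the following bounds for all Bayes-Nash equilibria, pure or mixed. Bids
are not required to stay below values.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
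\hline
Setting & Types & Bound in \cite{ST12} & Bound here\\
\hline
Matching markets & independent & $\frac{2e}{e-1}\approx3.16$
  & $3.15$ (Theorem \ref{thm:matching})\\
Matroid auctions & correlated & $1+\frac{e}{e-1}\approx2.58$
  & $\frac{e}{e-1}\approx1.58$ (Theorem \ref{thm:matroid})\\
Single-value markets & correlated & $1+\frac{e}{e-1}\approx2.58$
  & $\frac{2}{1-e^{-2}}\approx2.31$ (Theorem \ref{thm:single})\\
\hline
\end{tabular}
\end{center}

Section \ref{sec:matching} treats matching markets. It allows any information to
be released between rounds, and several items to be sold in one round. Section
\ref{sec:matroid} obtains the other two bounds from a common lemma. There, as in
Section 4 of \cite{ST12}, losing bids are not observed. The only outside fact we
use is the exchange property of matroid bases.

The small gain in the first row comes from tuning a parameter. The gains in the
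other two rows come from the simplification itself, and to our knowledge those
two bounds are new.

\subsection{Related Work}

Paes Leme, Syrgkanis and Tardos \cite{PST12} studied these auctions under full
information. Their bound of $4$ for mixed equilibria of matching markets already
has a player follow her equilibrium strategy until one item comes up, and
charges her expected payment. The idea of following the strategy of a freshly
drawn type, called bluffing, is from \cite{ST12}, and we keep it. The matroid
proof of \cite{ST12} imports a matching lemma from \cite{PST12}. We prove that
statement, as Lemma \ref{lem:exchange}, by the textbook Steinitz exchange
argument.

The bound $\frac{2e}{e-1}$ was later rederived in the smoothness framework
\cite{ST13}; see also the survey \cite{RST17}. That route combines smoothness of
the first price auction, a sequential composition theorem, and a Bayesian
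extension theorem. The sampling of a full profile is still present, inside the
extension theorem. Nguyen Kim Thang \cite[Theorem 10]{Thang} states the smaller
bound of $2$ for perfect Bayesian equilibria of matching markets, by fitting a
solution to the dual of a configuration linear program. We have not checked that
argument and do not use it, and we claim no record for the constant in the first
row. Our proof needs neither a general framework nor a configuration program.

Comparing utilities with threshold prices, and then threshold prices with
revenue, is the method of value covering and revenue covering of Hartline, Hoy
and Taggart \cite{HHT14}. Lemma \ref{lem:int} is a form of their value covering
inequality, and is equivalent to the calculation with a randomized bid in
\cite{ST12,ST13}. The ratio $\mu/(1-e^{-\mu})$ also appears in
\cite{ST13,HHT14}. Hartline \cite{H22} applies the method to online matching in
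which each buyer submits a single bid. The final summation in Section
\ref{sec:matching} is weak duality for the assignment problem. Expected prices
play a similar part in the analysis of online matching \cite{DJK13} and in
no-envy learning \cite{DS16}. Our contribution is the choice of deviations and
thresholds that lets these elementary tools apply directly to the sequential
games.

\section{A Single-Item Example and Preliminaries}
\label{sec:prel}

We begin with a known type of example (see \cite{Syr14,RST17}) that shows how
thresholds limit utility. One item is sold to three players. Player $1$ has
value $1$ and wins ties. Players $2$ and $3$ share a random value $x$, where
$\Pr[x\le t]=\frac{1}{e(1-t)}$ for $0\le t\le 1-\frac1e$. Let players $2$ and
$3$ bid $x$, and let player $1$ bid $0$.

This is an equilibrium. Neither player $2$ nor player $3$ can win below her
value. Player $1$ earns exactly $1/e$ from every bid in $[0,1-\frac1e]$, and
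less from higher bids. The expected welfare is $\frac1e+\E[x]=1-\frac1e$, while
the optimum is $1$. The utility of player $1$ is low only because the price she
must beat is usually high, and that price is revenue for the seller.

\subsection{Equilibria and Efficiency}

Each auction takes nonnegative sealed bids, and a highest bidder wins and pays
her bid. Values are nonnegative, and utility is value minus total payment. A
strategy chooses bids from the player's type, her observations so far, and her
private randomness. Observations depend on the other players' types only through
their bids. In a \emph{Bayes-Nash equilibrium}, no type of any player gains in
expectation by replacing her strategy with another. Perfect Bayesian and
sequential equilibria have this property, so our bounds cover them.

Fix an equilibrium. Let $p_j$ be the price in auction $j$, and let $P_i$ be the
total payment of player $i$. These are random variables, determined by the types
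and all random choices, and $\sum_jp_j=\sum_iP_i$. Let $u_i(v_i)$ be the
expected utility of player $i$ given her type $v_i$. It is nonnegative, since
she can always bid zero. The expected total utility, revenue and welfare are
\[
U=\sum_i\E[u_i(v_i)],\qquad R=\E\Big[\sum_jp_j\Big],\qquad \sw=U+R .
\]
In particular $R\le\sw$. Let $\opt$ be the expected optimal welfare, assumed
finite. The \emph{Bayes-Nash price of anarchy} is the supremum of $\opt/\sw$
over equilibria.

\subsection{Thresholds and Utility}

For $\lambda>0$ put $c_\lambda=1-e^{-\lambda}$, and write $z^+=\max(z,0)$.

\begin{lemma}\label{lem:int}
Let $v,a\ge0$, and let $\tau$ be a random variable in $[0,\infty]$ such that
$(v-t)\Pr[\tau<t]\le a$ for all $t\in[0,v]$. Then
$\E[(c_\lambda v-\tau)^+]\le\lambda a$ for every $\lambda>0$.
\end{lemma}

\begin{proof}
The case $v=0$ is trivial. Otherwise,
\[
\E[(c_\lambda v-\tau)^+]=\int_0^{c_\lambda v}\Pr[\tau<t]\,dt
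\le\int_0^{c_\lambda v}\frac{a}{v-t}\,dt=\lambda a .\qedhere
\]
\end{proof}

\section{Sequential Auctions for Matching Markets}
\label{sec:matching}

Finitely many items are sold in rounds, one or more per round, each by its own
first price auction. Player $i$ has type $v_i=(v_{ij})_j$ and values a set $S$
at $\max_{j\in S}v_{ij}$, so some optimal allocation is a matching. The types
$v_i\sim F_i$ are independent across players. Tie-breaking and the information
released between rounds are arbitrary.

\begin{theorem}\label{thm:matching}
For every $\lambda>0$, the Bayes-Nash price of anarchy of the sequential first
price auction with independent unit-demand players is at most
$(1+\lambda)/(1-e^{-\lambda})$. This equals $\frac{2e}{e-1}$ for $\lambda=1$,
and is below $3.15$ for $\lambda=1.15$.
\end{theorem}

\begin{proof}
Fix a player $i$, her type $v_i$, any item $j$, and a bid $t\in[0,v_{ij}]$. Let
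her privately draw $\tilde v_i\sim F_i$ and follow the equilibrium strategy of
type $\tilde v_i$ in the rounds before $j$ is sold. She then bids $t$ on $j$ and
zero on all other remaining items.

By independence, $(\tilde v_i,v_{-i})$ is distributed according to the prior,
whatever $v_i$ is. Hence the earlier rounds and the opponents' bids on $j$ are
distributed as in equilibrium, \emph{with no conditioning on $v_i$}. So she pays
at most $\E[P_i]$ in expectation in the earlier rounds, and she wins $j$ with
probability at least $\Pr[p_j<t]$. The deviation is not profitable, so
\[
(v_{ij}-t)\Pr[p_j<t]\le u_i(v_i)+\E[P_i].
\]
This holds for all $t\in[0,v_{ij}]$, and Lemma \ref{lem:int} gives
\begin{equation}\label{eq:edge}
c_\lambda v_{ij}\le\lambda\big(u_i(v_i)+\E[P_i]\big)+\E[p_j]
\qquad\text{for all $i$, $v_i$ and $j$.}
\end{equation}
For each profile $v$, add \eqref{eq:edge} over the pairs $(i,j)$ of an optimal
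matching. Each player and each item occurs at most once, and all terms are
nonnegative. Averaging over $v$ therefore yields
\[
c_\lambda\opt\le\lambda(U+R)+R\le(1+\lambda)\,\sw .\qedhere
\]
\end{proof}

The deviation uses only that a set containing $j$ is worth at least $v_{ij}$.
For arbitrary monotone valuations, the same proof thus compares $\sw$ with the
best matching. This gives the extension in \cite{ST12} to approximately
unit-demand players: if the best matching is always within a factor $\gamma$ of
the optimum, the bound grows by at most a factor $\gamma$.

\section{Matroid Auctions}
\label{sec:matroid}

In this section each auction is open to a subset of the players. Player $i$
obtains a value $v_i\ge 0$ if she wins at least one auction, and nothing
otherwise. The values may be arbitrarily correlated.

As in Section 4 of \cite{ST12}, the winner and price of each auction are
announced, but the losing bids are not. Ties are broken by a priority order,
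which may be random. We use these rules only through the following property, on
which the deviations in that section of \cite{ST12} also rely.
\begin{quote}
(H) If a player replaces one losing bid by another losing bid, then the winner,
the price, and everything on which the other players and the auctioneer base
their later choices stay the same.
\end{quote}

\subsection{Thresholds up to the First Win}

Define the \emph{threshold} $\tau_i$ to be the lowest equilibrium price among
the auctions that $i$ takes part in, \emph{up to and including the first one she
wins}. If she never wins, all her auctions count. If she takes part in none, set
$\tau_i=\infty$.

\begin{lemma}\label{lem:threshold}
Let $\mu>0$. Suppose that in every run, an optimal set $A$ of players to serve
satisfies $\sum_{i\in A}\tau_i\le\mu\sum_kp_k$. Then
$\opt\le\frac{\mu}{1-e^{-\mu}}\,\sw$.
\end{lemma}

\begin{proof}
Fix $i$, $v_i$ and $t\in[0,v_i]$. Let $i$ bid $t$ in each of her auctions until
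she wins, and zero afterwards. Her utility is $v_i-t\ge0$ if she ever wins, and
zero otherwise. Compare this run with the equilibrium run that has the same
values and random choices. We claim that she wins whenever $\tau_i<t$.

Let $k$ be an auction attaining $\tau_i$, and suppose that the deviation has won
nothing before $k$. Then $i$ wins nothing before $k$ in either run. By (H) and
induction on the rounds, auction $k$ has the same participants and the same
opposing bids in both runs. These bids are at most $p_k=\tau_i<t$, so she wins
auction $k$. This proves the claim.

The equilibrium condition now gives
$(v_i-t)\Pr[\tau_i<t\mid v_i]\le u_i(v_i)$. Apply Lemma \ref{lem:int} with
$\lambda=\mu$, conditionally on $v_i$. Averaging over $v_i$ and summing over
$i$, we obtain
\[
\mu U\ge\E\Big[\sum_i(c_\mu v_i-\tau_i)^+\Big]
\ge\E\Big[\sum_{i\in A}(c_\mu v_i-\tau_i)\Big]
\ge c_\mu\opt-\mu R .\qedhere
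\]
\end{proof}

\subsection{Bayes-Nash Price of Anarchy}

Let the players form the ground set $N$ of a matroid of rank $r$, whose
independent sets are the sets that can be served. A \emph{cut} is a nonempty set
$C$ none of whose elements is spanned by $N\setminus C$. This includes every
minimal set that meets all bases, and every nonempty edge cut of a
graph.\footnote{Cuts are described in \cite{ST12} as sets meeting all bases.
This has to be read as minimal such sets, or unions of them, which is our
definition. For instance, suppose the bases are $\{a,x\}$ and $\{a,y\}$. The
sets $\{a,x\}$ and $\{a\}$ meet both bases, yet auctioning them in this order
can serve $x$ and $a$ without ever admitting $y$, however large her value.}

In round $k$ of the \emph{cut auction}, the auctioneer chooses, possibly
adaptively, a cut $C_k$ that contains no earlier winner. A first price auction
among the members of $C_k$ selects a winner $w_k$. The earlier winners do not
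span $w_k$, so after $r$ rounds the winners form a basis and the game ends.

\begin{lemma}\label{lem:exchange}
In every run, every basis $B$ can be listed as $b_1,\dots,b_r$ with
$b_k\in C_k$ for all $k$.
\end{lemma}

\begin{proof}
We exchange the winners into $B$ one at a time, keeping
\[
B_k=\{w_1,\dots,w_{k-1}\}\cup\big(B\setminus\{b_1,\dots,b_{k-1}\}\big)
\]
a basis. Initially $B_1=B$. Let $D$ be the minimal subset of $B_k$ that spans
$w_k$. Since $N\setminus C_k$ does not span $w_k$, we can pick
$b_k\in D\cap C_k$. The cut $C_k$ contains no earlier winner, so
$b_k\in B\setminus\{b_1,\dots,b_{k-1}\}$. By the exchange property, replacing
$b_k$ with $w_k$ gives a basis, and this basis is $B_{k+1}$. (If $w_k\in B_k$,
then $b_k=w_k$ and the basis is unchanged.)
\end{proof}

\begin{theorem}\label{thm:matroid}
With arbitrarily correlated values, the Bayes-Nash price of anarchy of the
sequential first price cut auction is at most $\frac{e}{e-1}$. This bound is
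tight.
\end{theorem}

\begin{proof}
List an optimal basis as in Lemma \ref{lem:exchange}. Player $b_k$ takes part in
auction $k$ and has not won before, so $\tau_{b_k}\le p_k$. Hence Lemma
\ref{lem:threshold} applies with $\mu=1$. The example of Section \ref{sec:prel}
is a cut auction for a matroid of rank one, and it attains the bound.
\end{proof}

\subsection{Single-Value Matching Markets}

Finally, let items be sold one at a time. Player $i$ takes part in the auctions
of a commonly known set $S_i$ of items, and has value $v_i$ for obtaining at
least one of them.

\begin{theorem}\label{thm:single}
With arbitrarily correlated values, the Bayes-Nash price of anarchy of the
sequential first price item auction in a single-value matching market is at most
$\frac{2}{1-e^{-2}}<1+\frac{e}{e-1}$.
\end{theorem}

\begin{proof}
Let $(i,j)$ be a pair of an optimal matching, with $j\in S_i$. If $i$ has won
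nothing before $j$ is sold, then $\tau_i\le p_j$. Otherwise $\tau_i$ is at most
the price of her first win, so $\tau_i\le P_i$. In both cases
$\tau_i\le p_j+P_i$. The thresholds of the matched players therefore add up to
at most $2\sum_kp_k$, and Lemma \ref{lem:threshold} applies with $\mu=2$.
\end{proof}

\end{document}
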